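\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The cost of creating convexity in Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Talagrand's convexity problem, Minkowski sums, Gaussian measure,
membership oracles, convex regression}

\begin{abstract}
We determine the complexity of the constructive form of Talagrand's convexity
problem. Given a membership oracle for a set $A\subseteq\R^n$ of Gaussian measure
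at least $9/10$, we construct a convex set of measure at least $1/2$ inside the
$q$-fold sum of $A$ in time $\mathrm{poly}(n)\exp(O(n/q^2))$, for every $q$ above a
universal constant. We show that the exponent is optimal. In contrast, any given
point of a suitable large convex set can be written as a sum of $O(\log n)$ points
of $A$ in polynomial time. The construction rests on least squares approximation by
convex functions, which also yields a closed formula for a large convex subset of
$A+A+A$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and write $A^{+q}$ for the
Minkowski sum of $q$ copies of a set $A$. In 1995, Talagrand \cite{Ta95} asked
whether there is a $q$, independent of $n$, such that $A^{+q}$ contains a convex set
of large measure whenever $A$ has large measure. Hua, Song and Tudose \cite{HST}
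answered the question affirmatively in 2026, building on work of Song \cite{So26}.
Mazhar \cite{Ma26} and Ercan \cite{Er26} then showed that, for $\gamma(A)>2/3$, the
set $A^{+3}$ already contains a convex set of measure at least $1/2$.

The proof in \cite{HST} is by contradiction, and Talagrand asked for a constructive
one; see the discussion following Corollary 1.3 there. Mazhar \cite{Ma26} responded
with a finite construction for sets of measure at least $7/8$. This leaves the
quantitative question: how much work does it take to find the convex set? We know of
no earlier upper or lower bounds. In this paper we answer the question, up to the
constant in the exponent and a polynomial factor.

Our algorithms are randomized and work with real numbers. An arithmetic operation,
a draw of a standard Gaussian variable, and a \emph{query} ``is $y\in A$?'' each take
unit time. The main result is as follows.

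\begin{theorem}[construction of a convex subset]\label{thm:construction}
There exist universal constants $q_0,C$ and an algorithm with the following
property. Let $q\ge q_0$, and let $A\subseteq\R^n$ be a Borel set with
$\gamma(A)\ge9/10$. In time $Cn^C\exp(Cn/q^2)$, the algorithm returns vectors $p_i$
and numbers $b_i$ such that, with probability at least $9/10$, the convex set
\[
 K=\{z\in\R^n\colon |z|\le2\sqrt n,\ \ip z{p_i}\le b_i\text{ for all }i\}
\]
satisfies $K\subseteq A^{+q}$ and $\gamma(K)\ge1/2$.
\end{theorem}

The exponent cannot be improved, even if only queries are counted.

\begin{theorem}[necessity of exponential cost]\label{thm:necessity}
Let $2\le q\le\sqrt n/8$. Consider an algorithm that makes at most $k$ queries and,
for every compact convex $A$ with $\gamma(A)\ge9/10$, returns with probability at
least $2/3$ a closed set $K\subseteq A^{+q}$ with $\gamma(K)\ge1/2$. Then
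$k\ge\frac12\exp(n/(128q^2))$.
\end{theorem}

Thus the cost is $2^{\Theta(n)}$ for fixed $q\ge q_0$, and it is polynomial exactly
when $q$ is at least of order $\sqrt{n/\log n}$. One may instead ask to decompose a
given point of the convex set, without describing the set. Far fewer summands then
suffice.

\begin{theorem}[decomposition in polynomial time]\label{thm:decomposition}
There exist a universal constant $C$ and an algorithm running in time $Cn^C$ with
the following property. For $n\ge2$ and every Borel set $A\subseteq\R^n$ with
$\gamma(A)\ge9/10$, there is a compact convex set $K$ with $\gamma(K)\ge1/2$ such
that, on \emph{every} input $z\in K$, the algorithm returns with probability at
least $9/10$ a list of at most $C\log n$ points of $A$ whose sum is $z$.
\end{theorem}

We do not know whether $C\log n$ can be replaced by a constant while keeping the
running time polynomial.

A key step towards Theorem \ref{thm:construction} is to approximate the indicator of
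$A^c$ by a convex function. When this is done exactly, one obtains a formula.

\begin{theorem}[a formula for the convex set]\label{thm:formula}
Let $A\subseteq\R^n$ be a Borel set with $\gamma(A)>2/3$, and let $g$ be the convex
function closest to $\mathbf 1_{A^c}$ in $L^2(\gamma)$. Then
\[
 \{g\le1/3\}\subseteq A+A+A\qquad\text{and}\qquad\gamma(\{g\le1/3\})\ge1/2.
\]
\end{theorem}

The existence of a convex set with these two properties is the result of
\cite{Ma26,Er26} quoted above, and what is new here is the formula. From
\cite{So26,HST} we use one fact, which we reprove in Lemma \ref{lem:splitting}: a
centered strongly log-concave vector is a sum of two standard Gaussian vectors. We
need neither the majorizing measure theorem nor Strassen's theorem. The scale
$\sqrt{n/\log n}$ also appears in \cite{So26}, as the optimal dilation when the
convex set is required to be an ellipsoid.

Several of our tools have precedents in algorithm design. Etesami, Mahloujifar and
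Mahmoody \cite{EMM} steer a random point into a set by estimating conditional
probabilities from queries. Moving orthogonally to a few dangerous directions is
familiar from Lovett and Meka \cite{LM}. Our greedy approximation is an energy
increment argument, as in Trevisan, Tulsiani and Vadhan \cite{TTV}, and the lower
bound hides a cap of a ball in the manner usual for oracle problems. The analogous
problem over $\mathbb F_2^n$, namely finding a large subspace in a sumset, is treated
in \cite{TW,BRTW}.

The paper is organized as follows. In Section \ref{sec:construction} we prove
Theorem \ref{thm:construction}, admitting one result on convex approximation. We
prove Theorem \ref{thm:decomposition} in Section \ref{sec:decomposition} and Theorem
\ref{thm:necessity} in Section \ref{sec:necessity}. Section \ref{sec:regression}
contains the admitted result and the proof of Theorem \ref{thm:formula}.

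We write $|\cdot|$ for the Euclidean norm, $B_r$ for the closed centered ball of
radius $r$, and $\|\cdot\|$ for the norm of $L^2(\gamma)$. The letters $G,G',G''$
denote independent standard Gaussian vectors in $\R^n$. The support function of a
compact convex set $L$ is $H_L(p)=\max_{w\in L}\ip wp$. All constants, including
those in $O(\cdot)$, are universal. Sums of Borel sets are analytic, and hence
measurable for every Borel probability measure. Unless stated otherwise,
$\gamma(A)\ge9/10$.

\section{Construction of a convex subset}\label{sec:construction}

The construction has two stages. The first produces a convex set of small radius,
and is carried out in Section \ref{sec:regression}.

\begin{proposition}\label{prop:core}
Let $m\ge400$ be an integer, let $\rho\ge\max(1,\sqrt n/m)$, and put
$W=ne^{\rho^2}$. In time $W^{O(1)}$ one can compute a function
$g=\max(0,\ell_1,\ell_2,\dotsc)$, given by $W^{O(1)}$ affine functions with slopes of
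norm at most $W^{O(1)}$, such that with probability at least $0.98$
\begin{equation}\label{eq:core}
 \int g\D\gamma\le0.42\qquad\text{and}\qquad
 \tfrac1mL\subseteq A^{+5},\quad\text{where }L\coloneqq\{z\in B_\rho\colon g(z)\le m/100\}.
\end{equation}
\end{proposition}

In the second stage we replace a multiple of $L$ by an intersection of half-spaces
containing it. The difference between the two sets will be absorbed in the drift of
a Gaussian walk. We describe several such walks at once, since this is needed in
Section \ref{sec:decomposition}.

Put $T=4n^3$, $\Delta=1/(2T)$ and $t_j=j\Delta$. For $t\le1/2$, let
$u(t,y)\coloneqq\P[y+\sqrt{1-t}\,G\in A]$. Differentiating the Gaussian density gives
\[
 \nabla u(t,y)=(1-t)^{-1/2}\,\E[\mathbf 1_A(y+\sqrt{1-t}\,G)\,G],
 \qquad|\partial_e^2u(t,y)|\le2\quad\text{for }|e|=1.
\]
A \emph{probe} at $(t,y)$ is the estimate $p$ of $-\nabla u(t,y)$ obtained by
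averaging over $128n^6$ fresh copies of $G$ in the first formula. It satisfies
\begin{equation}\label{eq:probe}
 \E|p+\nabla u(t,y)|\le\big(2n/(128n^6)\big)^{1/2}=\tfrac18n^{-5/2}.
\end{equation}
Let $\kappa_j$ be the law of a probe at the random point $(t_j,\sqrt{t_j}\,G)$.

Fix $1\le J\le n$ and independent standard Gaussian vectors $\xi_j^k$. A system of
$J$ \emph{steered walks} is defined by $Y_0^k=0$ and
\[
 Y_{j+1}^k=Y_j^k+\Delta v_j^k+\sqrt\Delta\,\xi_j^k,\qquad 0\le j<T,\quad1\le k\le J.
\]
At step $j$, we first take a probe $p_j^k$ at each $(t_j,Y_j^k)$. The drifts are then
chosen as measurable functions of everything observed so far, subject to
\begin{equation}\label{eq:drift}
 |v_j^k|\le\sqrt n,\qquad\ip{v_j^k}{p_j^k}\le0,
\end{equation}
and finally the $\xi_j^k$ are revealed. The \emph{endpoints} are
\begin{equation}\label{eq:endpoints}
 a^k\coloneqq Y_T^k+\xi_T^k/\sqrt2=G^k+\Delta\sum_{j<T}v_j^k,
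\end{equation}
where $G^1,\dotsc,G^J$ are independent standard Gaussian vectors.

\begin{lemma}\label{lem:steering}
We have $\P[a^1,\dotsc,a^J\in A]\ge\gamma(A)^J-1/(8n)$.
\end{lemma}

\begin{proof}
Let $M_j=\prod_ku(t_j,Y_j^k)$. Then $M_0=\gamma(A)^J$, and $\E M_T$ is the probability
in question. Given everything up to the choice of the drifts at step $j$, the
conditional expectation of $M_{j+1}$ is $\prod_ku(t_j,Y_j^k+\Delta v_j^k)$. By Taylor's
formula and \eqref{eq:drift},
\[
 u(t_j,Y_j^k+\Delta v_j^k)\ge u(t_j,Y_j^k)
 -\Delta\sqrt n\,|p_j^k+\nabla u(t_j,Y_j^k)|-\Delta^2n.
\]
A product of numbers in $[0,1]$ decreases by at most the sum of the decreases of its
factors. So \eqref{eq:probe} gives
$\E M_T\ge M_0-JT(\Delta/(8n^2)+\Delta^2n)=M_0-J/(8n^2)$.
\end{proof}

The next lemma compares the probes of steered walks with those of walks without
drift. The bound depends only on the size of the drifts.

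\begin{lemma}\label{lem:change}
Fix $k\le J$, $j<T$ and $V>0$. Let $\mathcal E$ be the event that
$\sum_{i\le k}|v_l^i|^2\le V^2$ for all $l<j$. For every Borel set
$\mathcal B\subseteq(\R^n)^k$,
\[
 \P[\mathcal E\cap\{(p_j^1,\dotsc,p_j^k)\in\mathcal B\}]
 \le e^{V^2/4}\,\kappa_j^{\otimes k}(\mathcal B)^{1/2}.
\]
\end{lemma}

\begin{proof}
Set all drifts to zero from the first step at which the bound fails. On $\mathcal E$
this does not affect the probes of step $j$, so we may assume that the bound always
holds. Define $\Q=Z\cdot\P$ by
\[
 Z=\exp\Big(-\sum_{l<j}\sum_{i\le k}\big(\sqrt\Delta\,\ip{v_l^i}{\xi_l^i}
 +\tfrac\Delta2|v_l^i|^2\big)\Big).
\]
Under $\Q$, the vectors $\xi_l^i+\sqrt\Delta\,v_l^i$ with $i\le k$ and $l<j$ are
independent standard Gaussians. The variables used for the probes of step $j$ keep
their law and remain independent of them. Hence $(p_j^1,\dotsc,p_j^k)$ has law
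$\kappa_j^{\otimes k}$ under $\Q$. Moreover, $Z^{-1}$ is the product of a positive
variable with $\P$-mean one and $\exp(\Delta\sum_{l,i}|v_l^i|^2)\le e^{V^2/2}$.
Therefore $\E_\Q[Z^{-2}]=\E[Z^{-1}]\le e^{V^2/2}$, and the Cauchy--Schwarz inequality
completes the proof.
\end{proof}

We also use the $\varepsilon$-net theorem \cite{HW,BEHW} in the following form. For
any law on $\R^d$ and $\varepsilon\le1/2$, with probability at least $0.99$, an
independent sample of size $O(d\varepsilon^{-1}\log(1/\varepsilon))$ meets every open
half-space of mass at least $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{thm:construction} (admitting Proposition \ref{prop:core})]
For an integer $m\ge400$, put
\[
 \rho^2=n/m^2+1+\log n,\qquad\varepsilon=10^{-4}T^{-3}e^{-2\rho^2},\qquad
 \kappa=\frac1T\sum_{j<T}\kappa_j.
\]
Let $N$ be the sample size in the $\varepsilon$-net theorem for $d=n+1$. Since
$\rho^2\ge1+\log n$, we have $N\le e^{O(\rho^2)}$. We can therefore fix a universal
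even integer $\lambda\ge2$ such that $Ne^{-\lambda^2\rho^2/8}\le1/8$ for all $m$ and
$n$. Set $q_0=3600\lambda+2$ and $m=\lfloor(q-2)/(9\lambda)\rfloor$.

\emph{The algorithm.} Compute $g$ by Proposition \ref{prop:core}, and suppose that
\eqref{eq:core} holds. Draw $p_1,\dotsc,p_N$ independently from $\kappa$, and compute
numbers $b_i$ with
\[
 \tfrac\lambda2H_L(p_i)\le b_i\le\lambda H_L(p_i).
\]
By Jensen's inequality $g(0)\le0.42$, so the bound on the slopes shows that $L$
contains a centered ball of radius $W^{-O(1)}$. The ellipsoid method \cite{GLS} thus
finds each $b_i$ in time $W^{O(1)}$. As $W=en^2e^{n/m^2}$, the running time is as
claimed. We halt the algorithm at this time bound in any case.

\emph{The measure of $K$.} Put $\mu=\lambda/2$. Let $E_i$ be the set of $z$ for which
$i$ is the first index with $\ip z{p_i}>\mu H_L(p_i)$. Then $K$ contains
$B_{2\sqrt n}\setminus\bigcup_iE_i$. Discard the null sets among the $E_i$, and write
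$w_i=\gamma(E_i)$ and $z_i=\E[G\mid G\in E_i]$. We have
$\ip{z_i}{p_i}>\mu H_L(p_i)$, so $z_i/\mu\notin L$. Hence $|z_i|>\mu\rho$ or
$g(z_i/\mu)>m/100$.

Jensen's inequality gives
$e^{|z_i|^2}\le w_i^{-1}\E e^{\ip{z_i}G}=w_i^{-1}e^{|z_i|^2/2}$. So the indices of the
first kind have total weight at most $Ne^{-\mu^2\rho^2/2}\le1/8$. Since $g$ is
nonnegative and convex,
\[
 \sum_iw_i\,g(z_i/\mu)\le\frac1\mu\sum_iw_i\,g(z_i)+\Big(1-\frac1\mu\Big)g(0)
 \le\int g\D\gamma\le0.42.
\]
So the indices of the second kind have total weight at most $42/m\le1/8$. Markov's
inequality gives $\gamma(B_{2\sqrt n})\ge3/4$, and thus $\gamma(K)\ge1/2$.

\emph{The inclusion.} For $z\in\R^n$, let
$\mathcal B_z=\{p\colon\ip zp>\lambda H_L(p)\}$. This is the preimage of an open
half-space under $p\mapsto(p,H_L(p))$. If $z\in K$, then no $p_i$ lies in
$\mathcal B_z$. With probability at least $0.99$, we therefore have
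$\kappa(\mathcal B_z)\le\varepsilon$ for all $z\in K$ simultaneously. Assume this and
fix $z\in K$.

Consider a single steered walk, with probes $p_j^1$. Let $y_j$ be the point of least
norm among the maximizers of $\ip\cdot{p_j^1}$ on $L$, and set
\[
 v_j^1=\begin{cases}(z/\lambda-y_j)/m,&p_j^1\notin\mathcal B_z,\\
 0,&p_j^1\in\mathcal B_z.\end{cases}
\]
Then $\ip{v_j^1}{p_j^1}\le0$. Also $|v_j^1|\le(\sqrt n+\rho)/m\le\min(2\rho,\sqrt n)$,
because $\sqrt n/m\le\rho\le\sqrt{2n}$. Lemma \ref{lem:change} with $V=2\rho$ yields
\[
 \P[p_j^1\in\mathcal B_z\text{ for some }j]\le Te^{\rho^2}(T\varepsilon)^{1/2}=0.01.
\]
By Lemma \ref{lem:steering}, with probability at least $0.9-1/8-0.1-0.01>0$ we have
$a^1\in A$ and $-G^1\in A$, and no probe lies in $\mathcal B_z$. The average $\bar y$
of the $y_j$ belongs to $L$. On this event, \eqref{eq:endpoints} reads
\[
 \frac z{\lambda m}=2a^1+2(-G^1)+\frac{\bar y}m\in A^{+9}.
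\]
Hence $z\in A^{+9\lambda m}$. Finally, $0\in A^{+2}\cap A^{+3}$ by Lemma
\ref{lem:splitting}, and $q-9\lambda m\ge2$. So $z\in A^{+q}$.
\end{proof}

\section{Decomposition in polynomial time}\label{sec:decomposition}

We now dispense with the set $L$ by using about $\log n$ walks. Each walk passes the
part of the target that it cannot absorb to the walk below it. The lower walks have
smaller drifts, so their probes carry less information about the target, and the
part passed on shrinks geometrically. This is a form of chaining.

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Let $J=\lceil\log_2n\rceil$, and write $\Pi(p^1,\dotsc,p^k)$ for the orthogonal
projection onto the span of $p^1,\dotsc,p^k$.

\emph{The convex set.} Define
\[
 \Psi(z)=\frac1{JT}\sum_{k\le J}\sum_{j<T}2^{-k/2}
 \int\exp\big(\tfrac14|\Pi(p^1,\dotsc,p^k)z|^2\big)\D\kappa_j^{\otimes k},
 \qquad K=\{\Psi\le4\}\cap B_{2\sqrt n}.
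\]
The function $\Psi$ is finite and convex. A projection $\Pi$ of rank at most $k$
satisfies $\E\exp(|\Pi G|^2/4)\le2^{k/2}$. Hence $\int\Psi\D\gamma\le1$, and
$\gamma(K)\ge1/2$. The algorithm never computes $K$.

\emph{The walks.} Given $z\in K$, put $x=z/4$ and run $J$ steered walks with
\[
 v_j^k=(\Pi_j^{k+1}-\Pi_j^k)x,\qquad\text{where }
 \Pi_j^k=\Pi(p_j^1,\dotsc,p_j^k)\text{ for }k\le J,\quad\Pi_j^{J+1}=\mathrm{id}.
\]
The vector $v_j^k$ is orthogonal to $p_j^k$ and has norm at most $|x|$, so
\eqref{eq:drift} holds. By Lemma \ref{lem:steering},
\begin{equation}\label{eq:allin}
 \P[a^1,\dotsc,a^J\in A]\ge2^{-J}-\frac1{8n}\ge\frac3{8n}.
\end{equation}
The drifts telescope. With $G=J^{-1/2}\sum_kG^k$, we obtain from \eqref{eq:endpoints}
\begin{equation}\label{eq:leftover}
 \frac z8=\sum_{k\le J}a^k+w,\qquad\text{where }w=r-\sqrt J\,G,\quad
 r=\Delta\sum_{j<T}\Pi_j^1x.
\end{equation}

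We claim that $r$ is small. Let $R\ge1$ and $R_k=2^{k-1}R$, so that $|x|\le R_{J+1}$.
Suppose that $|\Pi_j^kx|>R_k$ for some $j$ and some $k\le J$, and take $k$ maximal.
Then, for all $l<T$,
\[
 \sum_{i\le k}|v_l^i|^2\le|\Pi_l^{k+1}x|^2\le4R_k^2.
\]
Since $\Psi(z)\le4$, Markov's inequality gives
\[
 \kappa_j^{\otimes k}\big(|\Pi(p^1,\dotsc,p^k)x|>R_k\big)\le4JT\,2^{k/2}e^{-4R_k^2}.
\]
Apply Lemma \ref{lem:change} with $V=2R_k$, and sum over $k$ and $j$. We find that
\[
 \P[|r|>R/2]\le JT\,(4JT\,2^{J/2})^{1/2}e^{-R^2}\le\frac1{16n},
\]
for a suitable $R=O(\sqrt{\log n})$.

\emph{The remainder.} Choose an integer $\Lambda=O(\log n)$ with
$\Lambda\ge\max(5R,2\sqrt J)$ and $\exp(-\Lambda^2/(200J))\le1/(16n)$. Put
$s=\sqrt J/\Lambda$ and $\sigma=\sqrt{1-s^2}$. The function
$F(y)=\P[y+\sigma G'\in A]$ is $1$-Lipschitz, and $\E F(-sG)=\gamma(A)$. By Gaussian
concentration,
\[
 \P[F(-sG)<0.8]\le e^{-1/(200s^2)}\le\frac1{16n}.
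\]
Together with \eqref{eq:allin}, this shows that, with probability at least $1/(4n)$,
all the $a^k$ lie in $A$ and $F(w/\Lambda)\ge0.8-|r|/\Lambda\ge0.7$.

Now draw fresh vectors $G',G''$ and set
\[
 c^0=w/\Lambda+\sigma G',\qquad c^\pm=-\tfrac\sigma2G'\pm\sqrt{1-\sigma^2/4}\;G''.
\]
The vectors $c^\pm$ are standard Gaussian. So, given the previous event, all three
points lie in $A$ with probability at least $0.7-0.2$. By \eqref{eq:leftover},
\[
 z=8\sum_{k\le J}a^k+8\Lambda(c^0+c^++c^-),
\]
which is a sum of $8J+24\Lambda=O(\log n)$ terms. One run takes polynomial time and
succeeds with probability at least $1/(8n)$. Success can be checked by $J+3$ queries,
so $24n$ independent runs suffice.
\end{proof}

\section{Necessity of exponential cost}\label{sec:necessity}

\begin{proof}[Proof of Theorem \ref{thm:necessity}]
Note that $n\ge256$, and put $\tau=\sqrt n/(4q)\ge2$. For a unit vector $e$, let
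\[
 A_e=\{y\in B_{2\sqrt n}\colon\ip ye\le\tau\}.
\]
Chebyshev's inequality for $|G|^2$ gives
$\gamma(A_e)\ge1-2/(9n)-0.03\ge9/10$. We take $e=G/|G|$, independent of the algorithm.

Fix the internal randomness of the algorithm, and let $K_0$ be its output when the
input is $B_{2\sqrt n}$. A point $y$ receives different answers from $B_{2\sqrt n}$
and $A_e$ only if $|y|\le2\sqrt n$ and $\ip ye>\tau$. By the spherical cap bound
$\P[e_1\ge\alpha]\le e^{-n\alpha^2/2}$, this has probability at most $e^{-\tau^2/8}$.
So the output for $A_e$ equals $K_0$, except with probability $ke^{-\tau^2/8}$.

Suppose that $\gamma(K_0)\ge1/2$. By Gaussian isoperimetry, $G$ lies within distance
$3$ of $K_0$, except with probability $0.002$. Also $|G|>\sqrt n/2$, except with
probability $32/(9n)\le0.02$. When both hold,
\[
 \sup_{z\in K_0}\ip ze\ge|G|-3>\sqrt n/4=q\tau,
\]
and so $K_0\not\subseteq A_e^{+q}$. Averaging over the internal randomness, we
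conclude that $2/3\le0.03+ke^{-n/(128q^2)}$.
\end{proof}

\section{Approximation by convex functions}\label{sec:regression}

Put $f=\mathbf 1_{A^c}$. Given functions $g,h\in L^2(\gamma)$, we define the
\emph{gain} from adding $h$ to $g$ by
\[
 \Gamma_g(h)\coloneqq\|f-g\|^2-\|f-g-h\|^2=\int h\,(2f-2g-h)\D\gamma.
\]
The following lemma says that a point outside $A^{+3}$, at which a convex function
$g$ is small, provides an affine function $\ell$ such that $\max(g,\ell)$ is closer
to $f$ than $g$ is. It holds for every Borel set $A$.

\begin{lemma}\label{lem:cap}
Let $g\colon\R^n\to[0,\infty)$ be convex and square-integrable, let $x\in\R^n$, and
let $t\in[0,1]$. For $\theta\in\R^n$, put
\[
 \ell_\theta(y)=t+\ip\theta{y-x},\qquad h_\theta=(\ell_\theta-g)_+,\qquad
 U(\theta)=\|h_\theta\|^2.
\]
Then $U$ is convex and has a minimizer $\theta^*$, with
$|\theta^*|\le12(1+\|g\|)e^{|x|^2/2}$. The function $h=h_{\theta^*}$ has the following
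properties.
\begin{enumerate}[label=(\roman*)]
\item For every $\theta$, we have $\|h_\theta-h\|^2\le U(\theta)-U(\theta^*)$.
\item If $g(x)<t\le1-2\gamma(A^c)$ and $x\notin A^{+3}$, then
$\Gamma_g(h)\ge\|h\|^2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $U$ is convex and differentiable, and $U(0)\le1$. Since
$\ip\theta{y-x}_+\le h_\theta(y)+g(y)$, we have
\[
 \|h_\theta\|+\|g\|\ge|\theta|\,\P[G_1\ge|x|+1]^{1/2}\ge\tfrac1{12}|\theta|e^{-|x|^2/2}.
\]
Here $G_1$ is the first coordinate of $G$, and we bounded the probability from below
by the Gaussian density at $|x|+2$. This gives the existence of $\theta^*$ and the
bound on its norm. The equation $\nabla U(\theta^*)=0$ reads
\begin{equation}\label{eq:barycenter}
 \int(y-x)\,h(y)\,\gamma(\mathrm dy)=0.
\end{equation}
For real $\alpha,\beta$, we have
$(\alpha_+-\beta_+)^2\le\alpha_+^2-\beta_+^2-2\beta_+(\alpha-\beta)$. Take
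$\alpha=\ell_\theta-g$ and $\beta=\ell_{\theta^*}-g$, integrate, and use
\eqref{eq:barycenter}. This proves (i).

In case (ii), $h$ is continuous and $h(x)>0$, so $I\coloneqq\int h\D\gamma>0$. The set
$\{h>0\}$ is convex and $h$ is concave on it. Thus $\nu=I^{-1}h\cdot\gamma$ has a
log-concave density with respect to $\gamma$, and its barycenter is $x$ by
\eqref{eq:barycenter}. As $x\notin A^{+3}$, Lemma \ref{lem:splitting} gives
$\nu(A^c)\ge1-2\gamma(A^c)\ge t$. On $\{h>0\}$ we have $g=\ell_{\theta^*}-h$, and
$\int\ell_{\theta^*}\D\nu=t$. Therefore
\[
 \Gamma_g(h)=\int h\,(2f-2\ell_{\theta^*}+h)\D\gamma
 =2I\big(\nu(A^c)-t\big)+\|h\|^2\ge\|h\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The finite convex functions form a closed convex cone in $L^2(\gamma)$. Indeed, convex
functions that converge to a finite limit almost everywhere converge everywhere to a
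finite convex function \cite[Theorem 10.8]{Ro70}. So $g$ exists and is unique.
Comparing $g$ with $g_+$ shows that $g\ge0$. Comparing it with $g+c$, for $c\in\R$,
shows that $\int g\D\gamma=\gamma(A^c)<1/3$. By a theorem of Kwapie\'n \cite{Kw94}, the
median of a convex function of a Gaussian vector is at most its mean. Hence
$\gamma(\{g\le1/3\})\ge1/2$.

Suppose that $g(x)\le1/3$ and $x\notin A^{+3}$. Lemma \ref{lem:cap}, with
$t=1-2\gamma(A^c)>1/3$, shows that the convex function
$g+h=\max(g,\ell_{\theta^*})$ is strictly closer to $f$ than $g$. This is impossible.
\end{proof}

To turn this argument into an algorithm, we need a lower bound on the gain and a way
of finding points $x$. Each comes from a Gaussian convolution. From now on we are in
the setting of Proposition \ref{prop:core}, and we take $t=4/5$. Put
\[
 \delta=1/m,\qquad\sigma^2=1-2\delta,\qquad R=11\rho,\qquad
 \eta=\tfrac1{400}e^{-2R^2},\qquad\Theta=24e^{R^2/2},
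\]
and let $Sg(x)=\E g(x+\sigma G')$. We call $x$ a \emph{witness} for $g$ if
\[
 |x|\le R,\qquad Sg(x)\le0.7,\qquad x\notin A^{+3}.
\]
The algorithm will not need to recognize witnesses.

\begin{lemma}\label{lem:witness}
Let $g\ge0$ be convex with $\|f-g\|\le\|f\|$, and let $x$ be a witness for $g$. In the
notation of Lemma \ref{lem:cap}, we have $\theta^*\in B_\Theta$, and every $\theta$ with
$U(\theta)\le U(\theta^*)+\eta^2/9$ satisfies $\Gamma_g(h_\theta)\ge3\eta$.
\end{lemma}

\begin{proof}
The first claim holds because $\|g\|\le2\|f\|\le1$. Since $h\ge\ell_{\theta^*}-g$, we
have $\E h(x+\sigma G')\ge t-Sg(x)\ge0.1$. By Lemma \ref{lem:density}, the density of
$x+\sigma G'$ with respect to $\gamma$ has squared norm at most
\[
 (1-4\delta^2)^{-n/2}e^{R^2}\le e^{4\delta^2n+R^2}\le e^{2R^2}.
\]
The Cauchy--Schwarz inequality gives $\|h\|^2\ge4\eta$. As $g(x)\le Sg(x)<t$, Lemma
\ref{lem:cap}(ii) yields $\Gamma_g(h)\ge4\eta$, and in particular $\|f-g-h\|\le1$. By
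Lemma \ref{lem:cap}(i), $\|h_\theta-h\|\le\eta/3$. Therefore
$\Gamma_g(h_\theta)\ge\Gamma_g(h)-2\eta/3-\eta^2/9\ge3\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Put $M=\lceil1/\eta\rceil$ and $\beta=10^{-4}e^{-\rho^2}$. Starting from $g=0$, we
perform at most $M$ rounds of the following form.
\begin{enumerate}
\item Draw $\lceil2\beta^{-1}\log(100M)\rceil$ independent points $x$ with the law of
$\delta G$, and discard those outside $B_R$.
\item For each remaining $x$, compute $\theta\in B_\Theta$ such that
$U(\theta)\le\min_{B_\Theta}U+\eta^2/9$ with probability at least $1/2$.
\item Estimate each gain $\Gamma_g(h_\theta)$ by an empirical mean. If some estimate is
at least $2\eta$, replace $g$ by $\max(g,\ell_\theta)$ for one such candidate.
Otherwise stop.
\end{enumerate}

\emph{Running time.} The numbers $M$, $\Theta$, $1/\eta$ and $1/\beta$ are $W^{O(1)}$.
Throughout the algorithm, $g$ and $h_\theta$ lie between $0$ and $1+\Theta(|y|+R)$, and
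can be evaluated in time $O(nM)$. In step (2), the vector $2h_\theta(G)(G-x)$ is an
unbiased estimate of $\nabla U(\theta)$, with second moment at most some
$V^2=W^{O(1)}$. After $k$ iterations, averaged projected stochastic gradient descent
on $B_\Theta$ has expected error $O(\Theta V/\sqrt k)$ \cite{NJLS}. By Markov's
inequality, $k=W^{O(1)}$ suffices. In step (3), the variable
$(h_\theta(2f-2g-h_\theta))(G)$ costs one query and has variance $W^{O(1)}$. By
Chebyshev's inequality and a union bound, $W^{O(1)}$ fresh samples per estimate ensure
that, with probability at least $0.99$, every estimate in every round has error at
most $\eta$.

\emph{Termination.} As long as the estimates are this accurate, each update lowers
$\|f-g\|^2$ by at least $\eta$. So $\|f-g\|\le\|f\|$ throughout, and the algorithm
stops in step (3) within $M$ rounds. Suppose that, at the start of a round, $\delta G$
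is a witness with probability at least $\beta$. By Lemma \ref{lem:witness}, each draw
then gives a gain of at least $3\eta$ with probability at least $\beta/2$. Some draw
does so, except with probability $1/(100M)$, and then the algorithm continues. Hence,
with probability at least $0.98$, the final function $g$ satisfies
\begin{equation}\label{eq:final}
 \|f-g\|\le\|f\|\qquad\text{and}\qquad\P[\delta G\text{ is a witness for }g]<\beta.
\end{equation}

\emph{Conclusion.} Assume \eqref{eq:final}. Then
$\int g\D\gamma\le\gamma(A^c)+\|f\|\le0.1+\sqrt{0.1}\le0.42$. Fix $z\in L$ and put
$X=\delta z+\delta G$. We bound the probabilities of four events.

First, by \eqref{eq:final}, Lemma \ref{lem:density} and the Cauchy--Schwarz inequality,
$X$ is a witness with probability at most $(\beta e^{|z|^2})^{1/2}\le0.01$. Second,
$\P[|X|>R]\le\P[|G|>10\sqrt n]\le0.01$. Third, $\delta^2+\sigma^2=(1-\delta)^2$, so
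convexity gives
\[
 \E\,Sg(X)=\E g\big(\delta z+(1-\delta)G\big)\le\delta g(z)+\int g\D\gamma\le0.43,
\]
and hence $\P[Sg(X)>0.7]\le0.62$. Fourth, $\P[-\delta G\notin A^{+2}]\le0.2$ by Lemma
\ref{lem:splitting}.

These bounds sum to less than one. Outside the first three events, $X\in A^{+3}$.
Outside all four, $\delta z=X-\delta G\in A^{+5}$.
\end{proof}

\appendix
\section{Auxiliary results on Gaussian vectors}

Part (ii) of the first lemma is due to Song \cite{So26}; see also \cite[Section 2]{HST}.

\begin{lemma}\label{lem:splitting}
Let $A\subseteq\R^n$ be a Borel set.
\begin{enumerate}[label=(\roman*)]
\item For $s\in[0,1]$, we have $\P[sG\notin A^{+2}]\le2\gamma(A^c)$.
\item Let $\nu$ be a probability measure with barycenter $x$ and with a log-concave
density with respect to $\gamma$. If $\nu(A^c)+2\gamma(A^c)<1$, then $x\in A^{+3}$.
\end{enumerate}
In particular, $0\in A^{+2}\cap A^{+3}$ whenever $\gamma(A)>2/3$.
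\end{lemma}

\begin{proof}
For (i), the vectors $\frac s2G\pm\sqrt{1-s^2/4}\,G'$ are standard Gaussian and have
sum $sG$.

For (ii), Caffarelli's contraction theorem \cite{Ca00} provides a $1$-Lipschitz map
$\phi$ that pushes $\gamma$ forward to $\nu$. Let $B,B'$ be independent Brownian
motions in $\R^n$. By It\^o's formula, $Y=\phi(B_1)=x+\int_0^1D_s\D B_s$, where $D_s$ is
the Jacobian at $B_s$ of the heat extension $\E\phi(\cdot+B'_{1-s})$. Its operator norm
is at most one. By L\'evy's characterization, the vectors
\[
 G_\pm=-\frac12\int_0^1D_s\D B_s
 \pm\int_0^1\big(\mathrm{id}-\tfrac14D_sD_s^\top\big)^{1/2}\D B'_s
\]
are standard Gaussian. We have $x=Y+G_++G_-$, and all three terms lie in $A$ with
positive probability. For the last assertion, take $s=0$ and $\nu=\gamma$.
\end{proof}

\begin{lemma}\label{lem:density}
For $0<\sigma\le1$, the density of $x+\sigma G$ with respect to $\gamma$ has squared
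$L^2(\gamma)$-norm
\[
 \big(\sigma^2(2-\sigma^2)\big)^{-n/2}\exp\big(|x|^2/(2-\sigma^2)\big).
\]
\end{lemma}

\begin{proof}
The integral factorizes over the coordinates. The $i$th factor is
\[
 \frac1{\sqrt{2\pi}\,\sigma^2}\int_\R\exp\big(y^2/2-(y-x_i)^2/\sigma^2\big)\D y,
\]
which is evaluated by completing the square.
\end{proof}

\end{document}
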